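\documentclass[journal]{IEEEtran}
\usepackage{amssymb,amsmath}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\yy}{\hat{y}}
\newcommand{\MAP}{\text{\tiny MAP}}
\newcommand{\EBP}{\text{\tiny EBP}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Maxwell Construction: A Short Proof\\ by Adding One Edge at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'easson, Montanari and Urbanke related maximum a posteriori decoding of LDPC codes on the erasure channel to density evolution by means of a Maxwell construction. We give a short, self-contained proof that this construction is exact for every degree distribution pair. The proof computes the dimension of the intersection of two arbitrary linear codes, one of them randomly permuted, by joining their coordinates one pair at a time. The threshold bound and the conditional entropy theorem of M\'easson, Montanari and Urbanke follow, with fewer hypotheses.
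\end{abstract}

\begin{IEEEkeywords}
maximum a posteriori decoding, Maxwell construction, LDPC codes, erasure channel, threshold, EXIT curve, interpolation
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{O}{n} the binary erasure channel (BEC), belief propagation (BP) decoding of a low-density parity-check (LDPC) ensemble is described by a scalar recursion, density evolution (DE). Maximum a posteriori (MAP) decoding amounts to Gaussian elimination, and there is no evident reason why the same recursion should describe it. M\'easson, Montanari and Urbanke \cite{MMU} found that it does. They bounded the MAP threshold by a balance of areas \cite[Theorem~9]{MMU}, and they determined the conditional entropy under a weight enumerator condition \cite[Theorem~10]{MMU}. The first proof analyzes a BP decoder that guesses bits. The second needs the law of the graph left over by BP decoding, the concentration of its degree profile, and a weight enumerator bound that is stable under perturbations of this profile.

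The answer for general degree distributions is now known. Following interpolation bounds \cite{Mon} and results by spatial coupling \cite{GMU}, Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien \cite{CEGHR} determined the rank of sparse random matrices with given degree distributions. Applied to the erased columns, their formula gives the conditional entropy for their variant of the ensemble. It also covers arbitrary fields and unbounded degrees, which we do not treat. One of its two inequalities comes from matchings in random graphs \cite{BLS,Lel}, or from a separate argument in \cite{CEGHR}. The other comes from a cavity computation, which compares graphs of different sizes after a perturbation that suppresses short linear relations.

This paper obtains both inequalities from two elementary lemmas. The simplification comes from forgetting the nodes of the graph. An LDPC code is the intersection of a sum of repetition codes with a randomly permuted sum of parity-check codes, and we treat these as two arbitrary subspaces. Degrees, local neighborhoods and decoding algorithms then play no role. The effect of one edge can be read off from the five subspaces of $\Ftwo^2$.

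The interpolation scheme itself is not new. It is the adaptive interpolation of Barbier and Macris \cite{BM}, in the form used by Barbier, Macris and Miolane \cite{BMM} for Gaussian matrix estimation. Our sum rule and the two ways of using it are modeled on \cite{BMM}. The separated paths in Lemma~\ref{lem:sum} are a discrete form of the Jacobian condition there, and the use of concentration and convexity in Lemma~\ref{lem:edge} is standard in that literature. Barbier, Chan and Macris \cite{BCM} applied the method to a sparse erasure model with Poisson degrees, using overlaps of many replicas. Interpolation through partial matchings appears in \cite{Sal}, and the differential equation viewpoint below is that of Mourrat \cite{Mou}. What we add is the formulation for two subspaces and the one-edge identity (\ref{eq:join}), which reduces the sparse problem to a scalar one.

\subsection{Preliminaries}

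A degree distribution (dd) pair $\Xi=(\Lambda,\Gamma)$ consists of two nonzero polynomials $\Lambda(z)=\sum_{\ell\ge1}\Lambda_\ell z^\ell$ and $\Gamma(z)=\sum_{d\ge1}\Gamma_d z^d$ with nonnegative coefficients. Usually $\Lambda(1)=\Gamma(1)=1$, but we do not require this. Put
\[
L=\Lambda'(1),\quad \kappa=\frac{L}{\Gamma'(1)},\quad
\lambda=\frac{\Lambda'}{L},\quad \rho=\frac{\Gamma'}{\Gamma'(1)} .
\]
A graph $G$ from the ensemble LDPC$(n,\Xi)$ has $n\Lambda_\ell+O(1)$ variable nodes of degree $\ell$ and $n\kappa\Gamma_d+O(1)$ check nodes of degree $d$, and its degrees are bounded. Each side has $N=nL+O(1)$ sockets, and the two sides are joined by a uniformly random matching. Such node counts exist for every pair: round down, then balance the sides with nodes of degree one. The design rate is $r(\Xi)=\Lambda(1)-\kappa\Gamma(1)$.

A uniformly chosen codeword $X$ is sent over BEC$(\eps)$ and $Y$ is received. The conditional entropy $H_G(X|Y)$ is the expected dimension of the space of codewords supported on the erased positions.

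Write $\yy(x)=1-\rho(1-x)$. A \emph{fixed point} of DE is a pair $(x,y)\in[0,1]^2$ with $x=\eps\lambda(y)$ and $y=\yy(x)$. The \emph{trial entropy} of \cite{MMU} is
\[
P_\eps(x,y)=Lx(1-y)-\kappa[\Gamma(1)-\Gamma(1-x)]+\eps\Lambda(y).
\]
It is convex in $y$, it satisfies $P_1(1,1)=r(\Xi)$, and
\begin{equation}\label{eq:partials}
\partial_xP_\eps=L[\yy(x)-y],\qquad \partial_yP_\eps=L[\eps\lambda(y)-x].
\end{equation}
All maxima and minima over real variables are taken over $[0,1]$.

\subsection{Overview of Results}

We prove that, for every dd pair and every $\eps$,
\[
\lim_{n\to\infty}\frac1n\E[H_G(X|Y)]=\max_{\text{fixed points }(x,y)}P_\eps(x,y)
\]
(Theorem~\ref{thm:entropy}). Both theorems of \cite{MMU} follow. Theorem~\ref{thm:threshold} gives the exact MAP threshold, and so contains the upper bound \cite[Theorem~9]{MMU}. Theorem~\ref{thm:counting} is \cite[Theorem~10]{MMU} without two of its three hypotheses. No result of the cited papers is used in the proofs.

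The idea is as follows. Let $F(t,a,b)$ be the entropy when only $t$ edges are present, $a$ of the unjoined sockets on the left and $b$ on the right are erased, and the remaining sockets are known. Then $\partial_aF$ and $\partial_bF$ are extrinsic erasure probabilities. A new edge between two known sockets adds a bit of entropy essentially when both extrinsic estimates are erasures. This suggests that $\partial_tF\approx\partial_aF\,\partial_bF$. We prove a discrete version of this equation and follow it back to $t=0$, where the two sides are decoupled.

\subsection{Paper Outline}

Section~\ref{sec:two} contains the main argument, for two arbitrary codes. Section~\ref{sec:maxwell} specializes it to LDPC ensembles and finds the threshold. Section~\ref{sec:counting} recovers the weight enumerator criterion. Two routine facts are proved in the Appendix.

\section{Two Codes and a Random Permutation}\label{sec:two}

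For a linear code $\cC\subseteq\Ftwo^N$ and $S\subseteq\{1,\dots,N\}$, let $\cC_S$ be the subcode of words supported on $S$. Define
\[
f_\cC(z)=\frac1N\,\E\dim\cC_S ,
\]
where $S$ contains each position independently with probability $z$. This is the conditional entropy per bit of $\cC$ over BEC$(z)$. Let $\varphi_\cC(a)$ be the mean of $\dim\cC_S$ over the sets of size $a$.

\begin{fact}\label{fact:convex}
The function $f_\cC$ is convex, and
\[
|\varphi_\cC(a)-Nf_\cC(z)|\le|a-Nz|+\sqrt N .
\]
\end{fact}

\begin{theorem}[Dimension of the Intersection]\label{thm:main}
Let $\cA,\cB\subseteq\Ftwo^N$ be linear codes, and let $\pi$ be a uniformly random permutation of the coordinates. Then
\begin{multline*}
\frac1N\E\dim(\cA\cap\pi\cB)\\
=\max_x\min_y\,[f_\cA(y)+f_\cB(x)-xy]+O(N^{-1/6}).
\end{multline*}
\end{theorem}

Throughout this section the constants in $O(\cdot)$ are absolute. We call the coordinates of $\cA$ left sockets and those of $\cB$ right sockets.

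\subsection{Partially Joined Codes}

Let $\sigma$ and $\tau$ be independent uniform orderings of the left and right sockets. For integers $t,a,b\ge0$ with $t+\max(a,b)\le N$, let $\cS(t,a,b)$ be the space of pairs $(\alpha,\beta)\in\cA\times\cB$ that obey the constraints
\begin{align*}
\alpha_{\sigma(i)}&=\beta_{\tau(i)} &&\text{for } i\le t,\\
\alpha_{\sigma(i)}&=0 &&\text{for } t<i\le N-a,\\
\beta_{\tau(i)}&=0 &&\text{for } t<i\le N-b.
\end{align*}
Sockets in the first line are \emph{joined}, those in the other two lines are \emph{known}, and the rest are \emph{erased}. Set $D(t,a,b)=\dim\cS(t,a,b)$ and $F=\E D$. Then
\begin{align*}
F(N,0,0)&=\E\dim(\cA\cap\pi\cB),\\
F(0,a,b)&=\varphi_\cA(a)+\varphi_\cB(b).
\end{align*}

\begin{fact}\label{fact:var}
$\operatorname{Var}D(t,a,b)\le 8N$.
\end{fact}

Suppose that $t+\max(a,b)<N$. Let $\omega$ record the joined pairs and the two sets of erased sockets. It determines $\cS(t,a,b)$. Given $\omega$, the known sockets of the two sides appear in independent uniform orders.

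Call a known socket \emph{open} if some pair in $\cA\times\cB$ equals $1$ at this socket and obeys all the other constraints. Equivalently, erasing this socket raises the dimension by one. Let $p=p(\omega)$ and $q=q(\omega)$ be the fractions of the known left and right sockets that are open, and put
\begin{align*}
x(t,a,b)&=\E p=F(t,a+1,b)-F(t,a,b),\\
y(t,a,b)&=\E q=F(t,a,b+1)-F(t,a,b).
\end{align*}
These are the probabilities that $\sigma(t+1)$, respectively $\tau(t+1)$, is open. Increasing $a$ or $b$ only deletes other constraints. Hence \emph{$x$ and $y$ are nondecreasing in $a$ and in $b$}.

\subsection{Adding One Edge}

The first lemma compares joining two sockets with erasing them at random.

\begin{lemma}[One Edge]\label{lem:edge}
Let $k\ge1$ and $t+k+\max(a,b)<N$. Write $x,y$ for the values at $(t,a,b)$, and let $\delta=x(t,a+k,b+k)-x$. Let $a'-a$ and $b'-b$ be independent Bernoulli variables with means $\eta$ and $\xi$, respectively. Then
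\[
F(t+1,a,b)=\E F(t,a',b')-\xi\eta+(x-\xi)(y-\eta)+R,
\]
where $|R|\le 2\delta+6\sqrt N/k$.
\end{lemma}

\begin{IEEEproof}
Let $m=x(t,a,b+1)-x$, so that $0\le m\le\delta$. Since $F(t,a+1,b+1)=F(t,a,b)+x+y+m$,
\begin{equation}\label{eq:erase}
\E F(t,a',b')=F(t,a,b)+\eta x+\xi y+\xi\eta m .
\end{equation}

Given $\omega$, pick a known left socket $i$ and a known right socket $j$, uniformly and independently. Delete their two constraints, and let $Z\subseteq\Ftwo^2$ be the set of values of $(\alpha_i,\beta_j)$ on the resulting space. Let $I_z$ be the indicator of $z\in Z$. Relative to $\cS(t,a,b)$, erasing $i$ raises the dimension by $I_{10}$, erasing $j$ by $I_{01}$, erasing both by $\dim Z$, and joining $i$ to $j$ by $I_{11}$. Each of the five subspaces $Z$ of $\Ftwo^2$ satisfies
\[
I_{11}=I_{10}I_{01}+(\dim Z-I_{10}-I_{01}).
\]
The term in parentheses has mean $m$, and $\E[I_{10}I_{01}\,|\,\omega]=pq$. Therefore
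\begin{equation}\label{eq:join}
F(t+1,a,b)=F(t,a,b)+\E[pq]+m .
\end{equation}
Subtracting (\ref{eq:erase}) from (\ref{eq:join}) gives $R=\E[pq]-xy+(1-\xi\eta)m$.

It remains to bound $\E[pq]-xy$. Let $\Delta=D(t,a+k,b)-D(t,a,b)$. Every open socket among the $k$ newly erased ones has a witness that equals $1$ there and $0$ at all other known sockets. These witnesses lie in $\cS(t,a+k,b)$ and are independent modulo $\cS(t,a,b)$. Hence $\E[\Delta\,|\,\omega]\ge kp$. Monotonicity gives $\E\Delta\le k(x+\delta)$, so
\[
p-x\le\delta+\frac1k\,\E\bigl[\,|\Delta-\E\Delta|\;\big|\;\omega\bigr].
\]
By Fact~\ref{fact:var}, $\E|\Delta-\E\Delta|\le2\sqrt{8N}\le6\sqrt N$. Since $p-x$ has mean zero and $0\le q\le1$,
\[
|\E[pq]-xy|\le\E(p-x)^+\le\delta+6\sqrt N/k .
\]
\end{IEEEproof}

\subsection{Removing All Edges}

We now trade edges for erasures, choosing $\xi$ and $\eta$ so that $(x-\xi)(y-\eta)$ vanishes. The error $\delta$ can be large at particular points. We therefore follow several paths that stay apart, so that their errors telescope.

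\begin{lemma}[Sum Rule]\label{lem:sum}
Let $\xi,\eta:[0,1]^2\to[0,1]$ be nondecreasing in each argument, and suppose that
\[
(x-\xi(x,y))\,(y-\eta(x,y))=0\quad\text{for all } x,y.
\]
Then there are $T\ge1$ and random points $(x_t,y_t)\in[0,1]^2$, $0\le t<T$, such that
\[
\frac{F(N,0,0)}N=\E\bigl[f_\cA(\avg\eta)+f_\cB(\avg\xi)-\avg{\xi\eta}\bigr]+O(N^{-1/6}),
\]
where $\avg{g}=\frac1T\sum_t g(x_t,y_t)$.
\end{lemma}

\begin{IEEEproof}
We may assume $N\ge2$. Let $K=\lfloor N^{1/6}\rfloor$, $k=\lfloor N^{2/3}\rfloor$ and $T=N-Kk$. Let $\theta_t,\theta'_t$ be independent and uniform on $[0,1]$.

For $j=0,\dots,K$, define a path backwards in $t$, starting from $a^j_T=b^j_T=jk$. Given $(a,b)=(a^j_{t+1},b^j_{t+1})$, put $x^j_t=x(t,a,b)$, $y^j_t=y(t,a,b)$, and
\begin{align*}
a^j_t&=a+\ind\{\theta_t<\eta(x^j_t,y^j_t)\},\\
b^j_t&=b+\ind\{\theta'_t<\xi(x^j_t,y^j_t)\}.
\end{align*}
Here $t+\max(a,b)<N-(K-j)k$. So the paths are well defined, and Lemma~\ref{lem:edge} applies at each step when $j<K$. The paths are functions of the $\theta_t,\theta'_t$ alone; they do not depend on $\sigma$ and $\tau$.

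The functions $x,y,\xi,\eta$ are nondecreasing, and all paths use the same $\theta_t,\theta_t'$. By induction, each increment of path $j+1$ is at least the corresponding increment of path $j$, and
\[
a^{j+1}_t\ge a^j_t+k,\qquad b^{j+1}_t\ge b^j_t+k .
\]
The quantity $\delta$ of Lemma~\ref{lem:edge} at step $t$ of path $j$ is thus at most $x^{j+1}_t-x^j_t$. The sum of these bounds over $j<K$ is at most $1$. Hence for some fixed $j<K$, the sum of the $\delta$'s along path $j$ has mean at most $T/K$. Take this path and drop the superscript. Summing Lemma~\ref{lem:edge} over its steps gives
\[
F(T,jk,jk)=\E\bigl[F(0,a_0,b_0)-T\avg{\xi\eta}\bigr]
+O\Bigl(\frac NK+\frac{N^{3/2}}k\Bigr).
\]

The left side is within $2Kk$ of $F(N,0,0)$, because both spaces have codimension at most $2Kk$ in $\cS(T,Kk,Kk)$. On the right, $a_0-jk-T\avg\eta$ is a sum of $T$ martingale differences bounded by $1$. Hence $\E|a_0-N\avg\eta|\le Kk+\sqrt N$, and likewise for $b_0$ and $\avg\xi$. By Fact~\ref{fact:convex},
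\[
\E F(0,a_0,b_0)=N\,\E[f_\cA(\avg\eta)+f_\cB(\avg\xi)]+O(Kk+\sqrt N).
\]
Replacing $T\avg{\xi\eta}$ by $N\avg{\xi\eta}$ costs at most $Kk$. All these errors are $O(N^{5/6})$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $M$ be the max-min in the theorem, and let $x^*$ attain the maximum. We apply Lemma~\ref{lem:sum} twice.

\emph{Lower bound.} Take $\xi=x^*$ and $\eta=y$. The expression inside the expectation is
\[
f_\cA(\avg\eta)+f_\cB(x^*)-x^*\avg\eta\ \ge\ M .
\]

\emph{Upper bound.} Take $\xi=x$, and let $\eta=\eta(x)$ be the smallest minimizer of $y\mapsto f_\cA(y)-xy$. Adding the optimality inequalities at $x$ and $x'$ gives $(x'-x)(\eta(x')-\eta(x))\ge0$, so $\eta$ is nondecreasing. By convexity, the expression inside the expectation is at most
\[
\bigl\langle f_\cA(\eta)+f_\cB(\xi)-\xi\eta\bigr\rangle\ \le\ M .
\]
This proves the theorem. \hfill$\blacksquare$

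\section{Maxwell Construction}\label{sec:maxwell}

\subsection{Conditional Entropy}

Define $\cH(\eps)=\cH_\Xi(\eps)=\max_x\min_yP_\eps(x,y)$.

\begin{theorem}[Conditional Entropy]\label{thm:entropy}
Let $G$ be drawn from LDPC$(n,\Xi)$. Uniformly in $\eps\in[0,1]$,
\[
\frac1n\E[H_G(X|Y)]=\cH(\eps)+O(n^{-1/6}).
\]
Moreover,
\begin{equation}\label{eq:three}
\cH(\eps)=\max_xP_\eps(x,\yy(x))=\max_{\text{fixed points}}P_\eps(x,y).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Condition on the erased positions. Let $\cA$ consist of the words on the variable sockets that are constant at each variable node and zero at each unerased one. Let $\cB$ consist of the words on the check sockets that have even parity at each check node. The codewords supported on the erased positions correspond bijectively to $\cA\cap\pi\cB$.

If $n_\ell$ nodes of degree $\ell$ are erased, then $Nf_\cA(y)=\sum_\ell n_\ell y^\ell$, and $\E|n_\ell-n\eps\Lambda_\ell|=O(\sqrt n)$. A check node with $s$ sockets in $S$ contributes $(s-1)^+$ to $\dim\cB_S$. For degree $d$ this has mean $dx-1+(1-x)^d$. Therefore
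\[
Nf_\cB(x)=nLx-n\kappa[\Gamma(1)-\Gamma(1-x)]+O(1).
\]
So the supremum distance between $N[f_\cA(y)+f_\cB(x)-xy]$ and $nP_\eps(x,y)$ has mean $O(\sqrt n)$. The first claim now follows from Theorem~\ref{thm:main}.

Let $\Phi_\eps(x)=P_\eps(x,\yy(x))$. Clearly $\cH(\eps)\le\max\Phi_\eps$. By (\ref{eq:partials}),
\begin{equation}\label{eq:Phi}
\Phi_\eps'(x)=L\,\yy'(x)\,[\eps\lambda(\yy(x))-x].
\end{equation}
Here $\yy'\ge0$, and the bracket is nonnegative at $0$ and nonpositive at $1$. From any $x$, move in the direction given by the sign of the bracket until it vanishes. This does not decrease $\Phi_\eps$, so $\max\Phi_\eps$ is attained at a fixed point. Finally, at every fixed point, (\ref{eq:partials}) and convexity in $y$ give
\begin{equation}\label{eq:min}
P_\eps(x,y)=\min_{y'}P_\eps(x,y')\le\cH(\eps).
\end{equation}
This proves (\ref{eq:three}).
\end{IEEEproof}

By (\ref{eq:three}), $\cH$ is a maximum of affine functions of $\eps$ with slopes $\Lambda(\yy(x))$. It is thus convex, nondecreasing and Lipschitz, and $\cH(0)=0$. The MAP EXIT function $h^\MAP(\eps)$ is defined as the limit of the $\eps$-derivative of $\frac1n\E[H_G(X|Y)]$.

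\begin{corollary}[MAP EXIT Curve]\label{cor:exit}
Let $\cH$ be differentiable at $\eps\in(0,1)$, which excludes at most countably many points. Then $h^\MAP(\eps)$ exists and equals $\Lambda(y)$, where $(x,y)$ is any maximizing fixed point in (\ref{eq:three}).
\end{corollary}

\begin{IEEEproof}
By Fact~\ref{fact:convex}, $\frac1n\E[H_G(X|Y)]$ is convex in $\eps$. Its derivative lies between its left and right difference quotients, and so converges to $\cH'(\eps)$. The line $\eps'\mapsto P_{\eps'}(x,y)$ supports $\cH$ at $\eps$ and has slope $\Lambda(y)$.
\end{IEEEproof}

By convexity, the MAP threshold $\eps^\MAP$, the supremum of the zeros of $h^\MAP$, is the largest zero of $\cH$ in $[0,1]$.

\subsection{Balance of Areas and the Threshold}

In this subsection we assume, as \cite{MMU} does in its discussion of areas, that $\yy(1)=1$. That is, $\Gamma_1=0$. The extended BP (EBP) EXIT curve is given by
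\[
\eps(x)=\frac{x}{\lambda(\yy(x))},\qquad h^\EBP(x)=\Lambda(\yy(x)),
\]
for $0<x\le1$. Let $\eps(0)\in[0,\infty]$ be the limit of the rational function $\eps(x)$ at $0$. If $\Lambda_1=0$, this is the stability threshold $1/(\lambda'(0)\rho'(1))$.

Put $P(x)=P_{\eps(x)}(x,\yy(x))$. Both derivatives in (\ref{eq:partials}) vanish along the curve, so $\de P=h^\EBP\de\eps$. Since $P(1)=r(\Xi)$,
\begin{equation}\label{eq:area}
\int_x^1h^\EBP(x')\,\de\eps(x')=r(\Xi)-P(x).
\end{equation}
In particular, if two nonzero fixed points both attain the maximum in (\ref{eq:three}), then $\int h^\EBP\de\eps$ vanishes along the arc between them. This is Maxwell's rule for the jumps of $h^\MAP$.

\begin{theorem}[MAP Threshold]\label{thm:threshold}
The threshold $\eps^\MAP$ is the smallest element of
\[
\{1,\eps(0)\}\cup\{\eps(x):0<x\le1,\ P(x)=0\}.
\]
In particular, $\eps^\MAP\le\eps(x^*)$ for every $x^*\in[0,1]$ with $\int_{x^*}^1h^\EBP\de\eps=r(\Xi)$.
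\end{theorem}

\begin{IEEEproof}
If $x>0$, $P(x)=0$ and $\eps(x)<\eps\le1$, then
\[
\cH(\eps)\ge\Phi_\eps(x)=(\eps-\eps(x))\,\Lambda(\yy(x))>0 .
\]
If $\eps(0)<\eps\le1$, then (\ref{eq:Phi}) is positive for all small $x>0$. As $\Phi_\eps(0)=0$, again $\cH(\eps)>0$. So $\eps^\MAP$ is a lower bound for the set. With (\ref{eq:area}), this gives the last claim.

To see that $\eps^\MAP$ belongs to the set, we may assume $\eps^\MAP<1$. Take $\eps_i>\eps^\MAP$ tending to $\eps^\MAP$, with maximizing fixed points $(x_i,y_i)$. Since $\cH(\eps_i)>0$, we have $x_i>0$. Thus $\eps(x_i)=\eps_i$ and $P(x_i)=\cH(\eps_i)\to0$. A limit point $x$ of the $x_i$ satisfies $\eps(x)=\eps^\MAP$, and either $x=0$ or $P(x)=0$.
\end{IEEEproof}

The last claim is \cite[Theorem~9]{MMU}, without the hypothesis that $\eps(x)\neq\eps(x^*)$ for all $x>x^*$. The first claim is \cite[Conjecture~1]{MMU}, with the endpoint values $\eps(0)$ and $1$ included. They cannot be omitted: for the $(2,4)$-regular ensemble, $P$ has no root in $(0,1]$.

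\begin{example}[Generalized LDPC Codes]
Replace the parity checks by linear component codes from a fixed finite list, in fixed proportions. Then $\cB$ is their direct sum, and $f_\cB$ is, up to $O(1/n)$, a fixed polynomial $g$. Its derivative is the average component EXIT function. The first part of the proof of Theorem~\ref{thm:entropy} applies unchanged, and the conditional entropy per bit converges to
\[
\max_x\min_y\,[\eps\Lambda(y)+Lg(x)-Lxy].
\]
\end{example}

\section{The Counting Criterion}\label{sec:counting}

By Theorem~\ref{thm:entropy}, the largest fixed point gives the conditional entropy exactly when it maximizes the trial entropy among fixed points. We check that the hypothesis of \cite[Theorem~10]{MMU} implies this. For $u\in[0,1]$ define
\[
v=v(u)=\sum_\ell\frac{\ell\Lambda_\ell u^{\ell-1}}{1+u^\ell}\Big/\sum_\ell\frac{\ell\Lambda_\ell}{1+u^\ell}
\]
and
\begin{multline*}
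\Psi_\Xi(u)=\sum_\ell\Lambda_\ell\log_2\frac{1+u^\ell}2-L\log_2\frac{1+uv}{1+v}\\
+\kappa\sum_d\Gamma_d\log_2\Bigl[1+\Bigl(\frac{1-v}{1+v}\Bigr)^d\Bigr].
\end{multline*}
This is the function of \cite[Lemma~7]{MMU}, after canceling the terms in $\log_2(1+u)$. Note that $v$ is continuous, $0\le v\le1$, $v(1)=1$ and $\Psi_\Xi(1)=0$. The next lemma is the usual first moment bound, as in \cite{MMU}.

\begin{lemma}[First Moment]\label{lem:first}
For every dd pair,
\[
\cH_\Xi(1)\le r(\Xi)+\max_{u}\Psi_\Xi(u).
\]
\end{lemma}

\begin{IEEEproof}
Take $\cA,\cB$ as in Theorem~\ref{thm:entropy}, with $\eps=1$. Their weight enumerators are products over the nodes:
\begin{align*}
A(u)&=\textstyle\sum_wA_wu^w=\prod(1+u^\ell),\\
B(v)&=\textstyle\sum_wB_wv^w=\prod\frac12[(1+v)^d+(1-v)^d].
\end{align*}
Fix $w\le N/2$, and choose $u\in[0,1]$ so that $v=v(u)$ satisfies $uv/(1+uv)=w/N$. Then $w$ is a mode of the binomial law with this parameter, so
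\[
\tbinom Nw(uv)^w\ge(1+uv)^N/(N+1).
\]
We have $A_{N-w}u^w=A_wu^w\le A(u)$ and $B_wv^w\le B(v)$. Also $B_{N-w}v^w\le B(v)$, because complementing the words of $\cB$ only changes the sign of $(1-v)^d$ in the factors of odd degree. The expected number of words of weight $w$ or $N-w$ in $\cA\cap\pi\cB$ is therefore at most
\begin{align*}
\frac{A_wB_w+A_{N-w}B_{N-w}}{\binom Nw}&\le\frac{2(N+1)A(u)B(v)}{(1+uv)^N}\\
&=2^{n[r(\Xi)+\Psi_\Xi(u)]+O(\log n)},
\end{align*}
uniformly in $w$. Sum over $w$, use $\E\dim(\cA\cap\pi\cB)\le\log_2\E|\cA\cap\pi\cB|$, and apply Theorem~\ref{thm:entropy}.
\end{IEEEproof}

Let $(x,y)$ be the largest fixed point at $\eps$. If $y>0$, then $x>0$, and the \emph{residual} dd pair $\Xi_\eps=(\Lambda_\eps,\Gamma_\eps)$ is defined by
\begin{align*}
\Lambda_\eps(z)&=\eps\Lambda(zy),\\
\Gamma_\eps(z)&=\Gamma(1-x+zx)-\Gamma(1-x)-zx\Gamma'(1-x).
\end{align*}
We use it only as a pair of polynomials. Its relation to BP decoding is not needed.

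\begin{theorem}[Counting Criterion]\label{thm:counting}
Let $(x,y)$ be the largest fixed point at $\eps$. Suppose that $y=0$, or that $\Psi_{\Xi_\eps}$ attains its maximum over $[0,1]$ at $u=1$. Then
\[
\lim_{n\to\infty}\frac1n\E[H_G(X|Y)]=P_\eps(x,y).
\]
\end{theorem}

\begin{IEEEproof}
If $y=0$, there is only one fixed point and Theorem~\ref{thm:entropy} applies. Otherwise, the fixed point equations give $\Lambda_\eps'(1)=Lxy$, $\Gamma_\eps'(1)=\Gamma'(1)xy$, and
\[
\Gamma_\eps(1)-\Gamma_\eps(1-z)=\Gamma(1)-\Gamma(1-zx)-zx\Gamma'(1)(1-y).
\]
Substituting, the trial entropy $\tilde P$ of $\Xi_\eps$ at erasure probability $1$ is
\[
\tilde P(z,z')=P_\eps(zx,z'y).
\]
In particular $r(\Xi_\eps)=P_\eps(x,y)$. Any fixed point $(x',y')$ has $x'\le x$. By (\ref{eq:min}) and Lemma~\ref{lem:first},
\[
P_\eps(x',y')\le\min_{z'}\tilde P(x'/x,z')\le\cH_{\Xi_\eps}(1)\le P_\eps(x,y).
\]
So $(x,y)$ attains the maximum in (\ref{eq:three}).
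\end{IEEEproof}

This contains \cite[Theorem~10]{MMU}, which assumes in addition that $\Psi_{\Xi_\eps}''(1)<0$ and that the largest fixed point is continuous at $\eps$.

\section{Conclusion}

On the erasure channel, the Maxwell construction follows from a statement about two subspaces and a random permutation. The proof uses one identity for a single edge, monotonicity, and a variance bound. It gives the MAP entropy directly, and so says nothing about the running of the Maxwell decoder of \cite{MMU}. It also relies on the state of a socket being described by one bit, open or not. For general symmetric channels this fails, and the argument does not apply as it stands.

\appendix[Proofs of Two Standard Facts]

\emph{Proof of Fact~\ref{fact:convex}:} Order the positions at random. The increment $\varphi_\cC(a+1)-\varphi_\cC(a)$ is the probability that some codeword equals $1$ at the first position and is otherwise supported on the last $a$ positions. It lies in $[0,1]$ and is nondecreasing in $a$. Now $Nf_\cC(z)=\E\varphi_\cC(W)$, where $W$ is binomial with parameters $N$ and $z$. The second derivative of this polynomial is a nonnegative combination of second differences of $\varphi_\cC$, so $f_\cC$ is convex. Also
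\[
|\varphi_\cC(a)-Nf_\cC(z)|\le\E|a-W|\le|a-Nz|+\sqrt N .
\]
\hfill$\blacksquare$

\emph{Proof of Fact~\ref{fact:var}:} Exchanging two entries of $\sigma$, or two entries of $\tau$, replaces at most two constraints. It therefore changes $D$ by at most $2$. Reveal the $2N$ entries one at a time. The completions of two possible values of the next entry are paired by such an exchange, so the Doob martingale of $D$ has increments bounded by $2$. These increments are orthogonal, whence $\operatorname{Var}D\le 2N\cdot4$. \hfill$\blacksquare$

\end{document}
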